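\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib,geometry}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\title{Tail-shape invariant scoring rules are logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

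\begin{abstract}
Forecasts of extremes are compared over many locations, whose tails differ in scale and in shape. Scaled versions of the Continuous Ranked Probability Score remove the effect of scale and need no forecast density. We show that no such score can also remove the effect of shape. A strictly proper score that gives equal importance to just three Generalised Pareto forecasts, with two scales and two non-opposite shapes, must score the excesses by the logarithmic score. This is a case of a general rigidity theorem, which assumes continuity of the entropy but no locality or functional form: a score for positive outcomes whose rankings survive the two maps $y\mapsto 2y$ and $y\mapsto\log(1+y)$ is logarithmic. In $\R^d$, $d\geq2$, the symmetries of any non-logarithmic similarity invariant score are all conformal, all projective, or all of constant Jacobian. Finally, we show how to get around the obstruction. If competing ensembles are scored relative to each other, a simple rank statistic is invariant under every increasing transformation, lets the true distribution win in expectation for any ensemble size of at least three, and reproduces differences of the logarithmic score for large ensembles.
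\end{abstract}

\section{Introduction}

Forecasts of floods, heavy rainfall and other extremes are usually compared by pooling evidence from many locations, since no single location has seen enough extreme events. The locations differ in the typical size of the events and in the heaviness of their tails. One would like these differences not to decide which locations count.

The standard tool for the comparison is a scoring rule $S(\p,y)$, which rewards the forecast distribution $\p$ when $y$ is observed. We write $S(\p,\Q)$ for its expectation when the outcome has distribution $\Q$. The rule is proper if $S(\Q,\Q)\geq S(\p,\Q)$, and strictly proper if equality requires $\p=\Q$ \citep{GR07}. The two main examples are the logarithmic score $LS(\p,y)=\log p(y)$, where $p$ is the density of $\p$, and the Continuous Ranked Probability Score,
\[
CRPS(\p,y)=\tfrac12E|X-X'|-E|X-y|,
\]
where $X$ and $X'$ are independent draws from $\p$. Only the second can be computed directly from an ensemble of simulations.

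\citet{BW23} showed that an average of CRPS values is dominated by the locations with large scale, and repaired this with the scaled CRPS (SCRPS). \citet{ORB23} carried the idea over to extremes through the scaled weighted CRPS (swCRPS). In their study of the Great Lakes, the swCRPS was still unbalanced between two stations at high thresholds, and they traced this to the different shape parameters of the stations. The censored likelihood score of \citet{Diks11} has no such defect, and it appeared to have the best power in their comparisons, but it needs a density. The natural next goal is a score that needs no density and is blind to shape as well as to scale.

A change of shape is a nonlinear transformation of the outcome, and such transformations matter well beyond extremes. \citet{Du21} observed that the logarithmic score ranks forecasts in the same way after any smooth transformation, and showed by examples that some other common scores do not. \citet{Bosse23} found that a logarithmic transformation changes the CRPS ranking of epidemic forecasts. Such examples leave open whether a better score could be designed. The existing uniqueness theorems do not settle this either. \citet{Bernardo79} assumes that the score depends only on $p(y)$, and the theorem of \citet{KF14} on affine invariance assumes a special integral form. \citet{Amari09} and \citet{Jiao14} work on finite spaces, with decomposability or data processing axioms. \citet{BBM16} characterise the Fisher metric by invariance under \emph{all} diffeomorphisms of a closed manifold of dimension at least two.

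In this work we show that, without any assumption on the form of the score, two transformations already force it to be logarithmic (Theorem~\ref{thm:line}). As a consequence, the goal above is out of reach even for three locations (Theorem~\ref{thm:tail}). For multivariate outcomes we determine which kinds of symmetry are left for other scores (Theorem~\ref{thm:multi}). We then show that the goal can be reached after all, provided that the score of a forecaster may depend on the ensembles of the competitors (Theorem~\ref{thm:rank}).

Section~\ref{sec:background} introduces the setting and the notion of a symmetry of a score. Section~\ref{sec:invariant} contains the rigidity theorems, and Section~\ref{sec:ensembles} treats comparisons of ensembles. Section~\ref{sec:conclusion} concludes. The main tools are developed in Appendix~\ref{app:tools}, and the remaining proofs are in Appendix~\ref{app:proofs}.

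\section{Background}\label{sec:background}

\subsection{Entropy and density-free scores}

The outcome space $\Omega$ is an open interval or $\R^d$. For open $U\subseteq\Omega$, let $\cP_0(U)$ be the set of distributions with a $C^\infty$ density of compact support in $U$. The densities of $\p$ and $\Q$ are denoted $p$ and $q$. We say that $\p_n\to\p$ in $\cP_0(\Omega)$ if the densities vanish outside a common compact subset of $\Omega$ and converge uniformly with all derivatives. The entropy and the divergence of a score are
\[
G(\p)=S(\p,\p),\qquad D(\p,\Q)=G(\Q)-S(\p,\Q).
\]
With our orientation, $G$ is strictly convex when $S$ is strictly proper. All scores in this article are required to satisfy the following.

\begin{assumption}\label{ass}
The score is strictly proper on a convex class containing $\cP_0(\Omega)$. Expected scores exist in $[-\infty,\infty)$, the entropy is finite, and $G(\p_n)\to G(\p)$ whenever $\p_n\to\p$ in $\cP_0(\Omega)$.
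\end{assumption}

This holds for the logarithmic, quadratic and energy scores, the CRPS and the SCRPS. It allows the score to depend on the whole density and on its derivatives.

\begin{definition}
The score $S$ is \emph{logarithmic} if there are $\kappa>0$ and a locally integrable function $a$ such that
\[
S(\p,\Q)=E_\Q[\kappa\log p(Y)+a(Y)]\qquad\text{for all }\p,\Q\in\cP_0(\Omega).
\]
It is \emph{density-free} if $G(\p_n)\to G(\p)$ whenever $\p_n,\p\in\cP_0(\Omega)$ have uniformly bounded densities, supported in a common compact set, and $\p_n$ converges weakly to $\p$.
\end{definition}

Any score of the form $S(\p,y)=E[s(X_1,\dots,X_m,y)]$, with independent $X_i\sim\p$ and locally integrable $s$, is density-free. Indeed, the products of the densities then converge weak-$*$ in $L^\infty$. Scores such as the SCRPS, whose entropy is a continuous function of expectations of this kind, are also density-free. A logarithmic score is not, as the densities proportional to $p(y)(1+\sin ny_1)$ show.

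\subsection{Transformations that preserve rankings}

A \emph{transformation} is a $C^\infty$ diffeomorphism $g$ from an open set $U\subseteq\Omega$ onto an open subset of $\Omega$. We write $g\p$ for the distribution of $g(X)$ when $X\sim\p$. The transformation \emph{preserves rankings} if, for all $\p,\p',\Q\in\cP_0(U)$,
\[
S(\p,\Q)\geq S(\p',\Q)\iff S(g\p,g\Q)\geq S(g\p',g\Q).
\]
It is convenient to express this through the entropy.

\begin{definition}\label{def:symmetry}
A transformation $g$ is a \emph{symmetry} of $S$, with factor $c>0$, if the function $\p\mapsto G(g\p)-cG(\p)$ is affine on $\cP_0(U)$.
\end{definition}

\begin{proposition}\label{prop:ranking}
Every transformation that preserves rankings is a symmetry.
\end{proposition}

A related statement for smooth binary scores appears in \citet{Witkowski23}. The map $y\mapsto\mu+\sigma y$ is a symmetry of the CRPS with factor $\sigma$, and of the SCRPS with factor one. Every transformation is a symmetry of the logarithmic score with factor one. When $G$ is twice differentiable along mixtures, factor one means that every small forecast error, at every distribution, has the same second order cost before and after the transformation.

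\section{Invariant scoring rules}\label{sec:invariant}

\subsection{Real-valued outcomes}

Recall that a M\"obius map is a ratio of two affine functions. A transformation of an interval is a M\"obius map if and only if its Schwarzian derivative
\[
\{g\}=\frac{g'''}{g'}-\frac32\Big(\frac{g''}{g'}\Big)^2
\]
vanishes identically.

\begin{theorem}\label{thm:line}
Each of the following conditions implies that $S$ is logarithmic.
\begin{enumerate}[(i)]
\item $\Omega=(0,b)$ with $0<b\leq\infty$, the map $y\mapsto\lambda y$ is a symmetry for one $\lambda\in(0,1)$, and some symmetry $g:(0,\delta)\to\Omega$ extends smoothly to $0$ with
\[
g(0)=0,\qquad g'(0)>0,\qquad g''(0)\neq0,\qquad\{g\}(0)\neq0 .
\]
\item $\Omega=\R$, all maps $y\mapsto\mu+\sigma y$ with $\sigma>0$ are symmetries, and some symmetry defined on an interval is not a M\"obius map.
\end{enumerate}
\end{theorem}

For $g(y)=\log(1+y)$ we have $g''(0)=-1$ and $\{g\}(0)=1/2$. Proposition~\ref{prop:ranking} therefore gives the following.

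\begin{corollary}\label{cor:two}
If $y\mapsto2y$ and $y\mapsto\log(1+y)$ preserve the rankings of a score on $(0,\infty)$, then the score is logarithmic.
\end{corollary}

By part (ii), the examples of \citet{Du21} reflect a general law. If the rankings of a non-logarithmic score do not depend on the origin and the unit of measurement, then \emph{every} smooth non-M\"obius transformation changes some of them.

\begin{remark}\label{rem:energy}
The M\"obius exception is real. The logarithmic kernel score
\[
S_0(\p,y)=\tfrac12E\log|X-X'|-E\log|X-y|
\]
is density-free and has divergence $-\frac12\iint\log|x-y|\,d(\p-\Q)(x)\,d(\p-\Q)(y)$. This is positive for $\p\neq\Q$, since $-2\log|x|=\int_0^\infty(e^{-t|x|^2}-e^{-t})\,dt/t$. A M\"obius map changes $\log|x-y|$ by a term $u(x)+u(y)$, so it preserves the divergence. The condition $g''(0)\neq0$ cannot be dropped either: apply $S_0$ to $y^2$ and take $g(y)=y/\sqrt{1+y^2}$.
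\end{remark}

\begin{remark}\label{rem:extension}
The conclusion extends to forecasts with unbounded support, such as the Generalised Extreme Value distribution, when the entropy is continuous under truncation. Let $p$ be smooth and positive on an open set $O\subseteq\Omega$ and zero elsewhere, with $\log p$ and $a$ integrable under $\p$. Suppose that $\p$, and every small perturbation of it by a function in $C_c^\infty(O)$ with zero integral, belongs to the class and has entropy equal to the limit of the entropies of its smooth normalised truncations. Then $G(\Q)=E_\Q[\kappa\log q+a]$ for these distributions. Step~5 in the proof of Proposition~\ref{prop:all} gives $S(\p,y)=\kappa\log p(y)+a(y)$ for $\p$-almost every $y$.
\end{remark}

\subsection{Tail-shape invariance}\label{sec:tail}

When only values above a threshold matter, we move the threshold to zero and replace $y$ by $\max(y,0)$. For open $U\subseteq(0,\infty)$, the relevant class is
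\[
\cP_0^*(U)=\{(1-\pi)\delta_0+\pi\p:\ 0<\pi\leq1,\ \p\in\cP_0(U)\},
\]
where $\pi$ is the probability of exceedance and $\p$ is the distribution of the excess. In this subsection, Assumption~\ref{ass} refers to $\cP_0^*((0,\infty))$, with convergence meaning convergence of both $\pi$ and $\p$. Transformations are extended to fix the point $0$.

For $\theta=(\sigma,\gamma)$, the map
\[
T_\theta(z)=\sigma\,\frac{e^{\gamma z}-1}{\gamma}\qquad(T_\theta(z)=\sigma z\text{ if }\gamma=0)
\]
turns a standard exponential variable into a Generalised Pareto (GP) variable with scale $\sigma$ and shape $\gamma$. Fix $\pi_0\in(0,1]$ and put $\F_0=(1-\pi_0)\delta_0+\pi_0\mathrm{Exp}(1)$. Consider locations indexed by $\theta$, where the forecast is $T_\theta\F_0$ and the truth is $T_\theta\F$. The forecaster then makes the same error, in terms of return periods, at each of them.

\begin{definition}
The score gives \emph{equal importance} to a set $\Theta$ of GP forecasts if, for every $\F\in\cP_0^*((0,\infty))$, the divergence $D(T_\theta\F_0,T_\theta\F)$ is finite and the same for all $\theta\in\Theta$. It is \emph{tail-shape invariant} if this holds for the set of all GP forecasts.
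\end{definition}

The swCRPS gives equal importance to all GP forecasts with a common shape $\gamma<1$. Adding one location with another shape changes the situation completely.

\begin{theorem}\label{thm:tail}
Suppose that $S$ gives equal importance to three forecasts with parameters
\[
(\sigma_1,\gamma),\quad(\sigma_2,\gamma),\quad(\sigma_3,\gamma'),\qquad\text{where }\sigma_1>\sigma_2\text{ and }|\gamma'|\neq|\gamma|.
\]
Let $\Omega=T_{(\sigma_1,\gamma)}((0,\infty))$, which is all of $(0,\infty)$ if $\gamma\geq0$. Then there are $\kappa>0$, a locally integrable $a$ and a strictly convex $\psi$ such that every $\F=(1-\pi)\delta_0+\pi\p\in\cP_0^*(\Omega)$ has
\begin{equation}\label{eq:tailG}
G(\F)=\pi E_\p[\kappa\log p(Y)+a(Y)]+\psi(\pi).
\end{equation}
If $\pi<1$, then for $\F$-almost every $y$,
\begin{equation}\label{eq:tailS}
S(\F,y)=1\{y>0\}\big(\kappa\log p(y)+a(y)\big)+\psi(\pi)+s\,(1\{y>0\}-\pi),
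\end{equation}
where $s$ is a subgradient of $\psi$ at $\pi$. In particular, $S$ is not density-free.
\end{theorem}

The score \eqref{eq:tailS} is the logarithmic score of the excess plus a proper binary score for the exceedance. Such combinations were proposed by \citet{Diks11} and \citet{HK17}, and with $a=0$ they are tail-shape invariant. The choice $\psi(\pi)=\kappa(\pi\log\pi+(1-\pi)\log(1-\pi))$ gives the censored likelihood score.

\begin{remark}
The case $\gamma'=-\gamma$ has to be excluded, because $T_{(1,-\gamma)}\circ T_{(1,\gamma)}^{-1}$ is the M\"obius map $y\mapsto y/(1+\gamma y)$. The score $1\{y>0\}S_0(\p,y)-(1\{y>0\}-\pi)^2$ thus gives equal importance to all GP forecasts with shapes $\pm\gamma$. The two lakes compared by \citet{ORB23} have estimated shapes $-0.283$ and $-0.404$, which are covered by the theorem.
\end{remark}

\subsection{Multivariate outcomes}

A transformation in $\R^d$ is \emph{conformal} if its derivative is everywhere a multiple of an orthogonal matrix, and \emph{projective} if it maps line segments to line segments.

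\begin{theorem}\label{thm:multi}
Let $\Omega=\R^d$ with $d\geq2$, and suppose that translations, rotations and dilations are symmetries of $S$. Then at least one of the following holds, where only symmetries with connected domain are considered.
\begin{enumerate}[(i)]
\item Every symmetry is conformal.
\item Every symmetry is projective.
\item Every symmetry has constant Jacobian determinant.
\item The score is logarithmic.
\end{enumerate}
If $S$ is density-free, then (i) or (ii) holds.
\end{theorem}

\begin{remark}
Each of (i)--(iii) occurs with non-affine symmetries. For (i), the score $S_0$ of Remark~\ref{rem:energy} is invariant under inversions in spheres. For (iii), the quadratic score $2p(y)-\int p^2$ is invariant under all volume preserving maps. For (ii), take $LS(\p,y)+\log f_\p(y)$, where $f_\p$ is the multivariate Cauchy density $f$ that maximises $E_\p[\log f]$. The maximiser exists, is unique and is equivariant under fractional linear maps \citep{AMR05}. The entropy is continuous, since the Cauchy log-densities are, up to additive constants, uniformly bounded in $L^1$ on each compact set.
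\end{remark}

Rotation invariance is not needed to rule out invariance under marginal standardisation, a routine step in spatial extremes. If the two maps in Corollary~\ref{cor:two}, applied to the first coordinate, preserve the rankings of a multivariate score, then its restriction to products $\p\otimes\Q_*$ with fixed $\Q_*$ is logarithmic in $\p$. The score is therefore not density-free.

\section{Invariant evaluation of ensembles}\label{sec:ensembles}

A scoring rule evaluates each forecaster separately. We now drop this requirement. Throughout the section, an ensemble consists of independent draws from the forecast distribution, and different ensembles and the outcome are independent.

\subsection{Pairwise comparisons}

Let $\delta(\mathbf x,\mathbf x',y)=-\delta(\mathbf x',\mathbf x,y)$ be a bounded measurable function that gives the advantage of the ensemble $\mathbf x$ over the ensemble $\mathbf x'$. Write $\Delta(\p,\p';\Q)$ for its expectation. Pairwise comparisons can be invariant, as we will see, but only at a price familiar from voting theory.

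\begin{proposition}\label{prop:cycle}
Suppose that $\Delta(\Q,\p;\Q)>0$ for all $\p\neq\Q$ in $\cP_0((0,\infty))$, and that $\delta$ is unchanged when $y\mapsto2y$ or $y\mapsto\log(1+y)$ is applied to all its arguments. Then there are three forecasters $A,B,C$ and three locations such that, in expected total advantage, $A$ beats $B$, $B$ beats $C$, and $C$ beats $A$.
\end{proposition}

Cycles within a given field of forecasters are avoided if all of them are scored together. The comparison of two forecasters may then depend on who else takes part.

\subsection{The pooled rank score}

Suppose that $K\geq2$ forecasters, with arbitrary distributions $\p_1,\dots,\p_K$ on $\R$, each supply $r+n$ members, where $r\geq1$ and $n\geq2$. Pool the first $r$ members of all ensembles and use them as cut points. They split $\R$ into at most $Kr+1$ cells, each open to the left and containing its right endpoint if that is finite. Let $A_y$ be the cell containing $y$, and let $N_k(A)$ be the number of the remaining $n$ members of ensemble $k$ that lie in the cell $A$.

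\begin{definition}
With $H(N)=\sum_{i=1}^N1/i$ and $H(0)=0$, the \emph{pooled rank score} of forecaster $k$ is
\[
R_k(y)=H\big(N_k(A_y)\big)+\frac1n\,\#\{A\neq A_y:\ N_k(A)>0\}.
\]
\end{definition}

For fixed cells this is a fair score in the sense of \citet{Ferro14}. It is a polynomial loss of the kind characterised by \citet{FKW22}, who also use the power series of the logarithm for Poisson sample sizes. Cells cut at sample points are a known device for estimating divergences \citep{WKV05}. The point here is that sharing such cells among the competitors gives exact invariance and exact fairness at the same time.

Let $f_k$ be the density of $\p_k$ with respect to $\M=K^{-1}\sum_k\p_k$, and let $KL(\p_1\|\p_k)=E_{\p_1}[\log(f_1/f_k)]\in[0,\infty]$.

\begin{theorem}\label{thm:rank}
The pooled rank scores have the following properties.
\begin{enumerate}[(i)]
\item They are unchanged when a strictly increasing map is applied to all members and to the outcome.
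\item If $Y\sim\p_1$ and $\p_k\neq\p_1$, then for all $r\geq1$ and $n\geq2$, whatever the other forecasts are,
\[
0<E[R_1(Y)-R_k(Y)]\leq KL(\p_1\|\p_k).
\]
\item Let $r\to\infty$ and $n/r\to\infty$. Then the expectation in (ii) tends to $KL(\p_1\|\p_k)$. Moreover, if the distribution of $Y$ is absolutely continuous with respect to both $\p_j$ and $\p_k$, then
\[
R_j(Y)-R_k(Y)\to\log f_j(Y)-\log f_k(Y)\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

To focus on values above a threshold $u$, replace all members and the outcome by their maxima with $u$. The theorem applies to the censored distributions, and for forecasts with densities the limit in (iii) is the difference of the censored likelihood scores. By (i), the whole distribution of the scores, and not only the mean, is then the same at the locations of Section~\ref{sec:tail}, for all scales and shapes, when all forecasts and the truth are images under $T_\theta$ of fixed distributions. No moments are needed, so shapes $\gamma\geq1$ are included.

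\section{Conclusion and discussion}\label{sec:conclusion}

The step from the CRPS to the SCRPS and the swCRPS removed the influence of scale without requiring densities. We have shown that there is no corresponding step for the shape. The imbalance that the swCRPS shows between tails of different shapes is shared by every density-free strictly proper score with a scale invariant divergence, except when the shapes are opposite. More generally, an evaluator who wants the truth to win cannot have all three of the following: invariance under increasing transformations, evaluation from a finite ensemble, and a score for each forecaster that does not depend on the others. Any two are possible, through the logarithmic score, the SCRPS and the pooled rank score.

The results have some limits. Our notions of invariance are exact and cover all errors. They are stronger than local scale invariance in the sense of \citet{BW23} and \citet{ORB23}, which concerns small errors within a parametric family, and we do not determine how nearly shape invariant a density-free score can be. The pooled rank score guarantees that a truthful forecaster beats every rival in expectation. It does not guarantee that truthfulness maximises the forecaster's own expected score, since each forecaster has some influence on the cells. Finally, we have not studied the score numerically, and the best division of a small ensemble between cut points and counts remains to be found.

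\appendix

\section{Symmetries and vector fields}\label{app:tools}

The plan is to produce flows from a few symmetries by magnifying them near a point, and then to show that a score with enough flows is logarithmic. The first part is in the spirit of \citet{Nakai94} and of the Lie--Cartan theory of transitive algebras of vector fields \citep{SS65}. The second is a counterpart of the classical computation of the first cohomology of vector fields with values in functions \citep{Fuks86}. We give direct proofs of what is needed.

Put
\[
J(\p,\Q)=G(\p)+G(\Q)-2G\big(\tfrac12\p+\tfrac12\Q\big),
\]
which is positive for $\p\neq\Q$. Since $G$ is continuous, $g$ is a symmetry with factor $c$ if and only if $J(g\p,g\Q)=cJ(\p,\Q)$ on its domain. Maps are said to converge \emph{smoothly} if every compact subset of the domain of the limit eventually lies in their domains, and all derivatives converge uniformly on it.

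For a smooth vector field $v$ on $\Omega$, let $\phi^v_t$ be its flow, defined at the points whose trajectory stays in $\Omega$ up to time $t$. Let $\g$ be the set of all $v$ for which every $\phi_t^v$ is a symmetry. Let $\Gamma$ be the group generated by the flows of compactly supported vector fields.

\begin{lemma}\label{lem:closure}
The following hold, both for $\cP_0$ and for $\cP_0^*$.
\begin{enumerate}[(i)]
\item Restrictions, inverses and compositions of symmetries are symmetries, and factors multiply under composition.
\item A transformation that is a smooth limit of symmetries is a symmetry.
\item If $h_n$ are symmetries, $\varepsilon_n\downarrow0$ and $(h_n-\id)/\varepsilon_n\to v$ smoothly on $\Omega$, then $v\in\g$.
\item The set $\g$ is a Lie algebra and is closed under smooth limits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), let $g_n\to g$, with factors $c_n$. Then $g_n\p\to g\p$ in $\cP_0(\Omega)$ for each $\p$ supported in the domain of $g$, so $c_nJ(\p,\Q)=J(g_n\p,g_n\Q)\to J(g\p,g\Q)$. One pair $\p\neq\Q$ shows that $c_n\to c\in(0,\infty)$, and then $J(g\p,g\Q)=cJ(\p,\Q)$ for all pairs.

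In (iii), $h_n$ is a step of Euler's method for $\dot y=v(y)$, with step length $\varepsilon_n$ and locally uniform error $o(\varepsilon_n)$. The same holds for the derivatives of $h_n$ and the variational equations of each order. By the discrete Gronwall inequality, the $\lfloor t/\varepsilon_n\rfloor$-fold composition of $h_n$ converges smoothly to $\phi_t^v$ for $t>0$. Now apply (ii), and take inverses for $t<0$.

In (iv), scalar multiples only change the time. Sums and brackets follow from (iii) and the expansions
\[
\phi^v_\varepsilon\circ\phi^w_\varepsilon=\id+\varepsilon(v+w)+O(\varepsilon^2),\qquad
\phi^w_{-\varepsilon}\circ\phi^v_{-\varepsilon}\circ\phi^w_{\varepsilon}\circ\phi^v_{\varepsilon}=\id+\varepsilon^2[v,w]+O(\varepsilon^3).
\]
Closedness follows from (ii), since flows depend continuously on the vector field.
\end{proof}

\begin{lemma}\label{lem:moser}
A continuous $\Gamma$-invariant function on $\cP_0(\Omega)$ is constant.
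\end{lemma}

\begin{proof}
We use the method of \citet{Moser65}. Given $\p_0$ and $\p_1$, choose an open cube $C$ that contains both supports and has compact closure in $\Omega$. Choose a density $\rho\in\cP_0(\Omega)$ that is positive on $C$, and put
\[
q_t=(1-\varepsilon)\big((1-t)p_0+tp_1\big)+\varepsilon\rho,\qquad0\leq t\leq1 .
\]
Since $q_0-q_1\in C_c^\infty(C)$ has integral zero, it equals $\dv w$ for a smooth vector field $w$ with compact support in $C$. The field $v_t=w/q_t$ satisfies $\partial_tq_t+\dv(q_tv_t)=0$, so its time-one map carries $q_0$ to $q_1$. Freezing $v_t$ on short time intervals shows that this map is a smooth limit of elements of $\Gamma$. Hence the function takes the same value at $q_0$ and $q_1$. Let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:all}
If $\g$ contains all smooth vector fields on $\Omega$, then $S$ is logarithmic.
\end{proposition}

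\begin{proof}
We first show that
\begin{equation}\label{eq:G}
G(\p)=\kappa\int p\log p+\ell(\p)
\end{equation}
for a constant $\kappa$ and an affine function $\ell$. A transformation $g$ changes $\int p\log p$ by the affine term $-E_\p[\log|\det Dg|]$. After a change of variable we may therefore take $\Omega=\R^d$.

Each $g\in\Gamma$ is the identity on some ball, so its factor is one. An affine map with positive determinant is a product of flows, and on any bounded set it agrees with an element of $\Gamma$. It is thus also a symmetry with factor one. Let $\tau_x$ denote translation by $x$, and fix $\rho\in\cP_0(\R^d)$. Riemann sums for a convolution converge in $\cP_0(\R^d)$, so every continuous affine function $b$ satisfies
\begin{equation}\label{eq:mix}
b(\p*\rho)=\int b(\tau_x\rho)\,\p(dx)=\int b(\tau_x\p)\,\rho(dx).
\end{equation}

\emph{Step 1: translations.} The functions $b_x(\p)=G(\tau_x\p)-G(\p)$ are affine in $\p$ and jointly continuous in $(x,\p)$. Define the continuous affine function
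\[
\ell_1(\p)=\int b_x(\rho)\,\p(dx)-\int b_x(\p)\,\rho(dx).
\]
From the definition of $b_x$ we have
\[
b_{x+z}(\rho)-b_x(\rho)=b_z(\tau_x\rho),\qquad b_x(\tau_z\p)-b_x(\p)=b_z(\tau_x\p)-b_z(\p).
\]
Together with \eqref{eq:mix}, this gives
\[
\ell_1(\tau_z\p)-\ell_1(\p)=b_z(\p*\rho)-\big(b_z(\p*\rho)-b_z(\p)\big)=b_z(\p).
\]
So $G_1=G-\ell_1$ is translation invariant.

\emph{Step 2: linear maps.} For a matrix $A$ with $\det A>0$, the function $\beta_A(\p)=G_1(A\p)-G_1(\p)$ is continuous, affine and translation invariant. By \eqref{eq:mix}, $\beta_A(\p)=\beta_A(\p*\rho)=\beta_A(\rho)$, so it is a constant. The map $A\mapsto\beta_A$ is a continuous homomorphism into $(\R,+)$. It vanishes on $SL_d(\R)$, which is its own commutator subgroup, and so $\beta_A=-\kappa\log\det A$ for some $\kappa$. Consequently
\[
G_2(\p)=G_1(\p)-\kappa\int p\log p
\]
is invariant under all affine maps with positive determinant.

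\emph{Step 3: nonlinear maps.} For $g\in\Gamma$, the function $\beta_g(\p)=G_2(g\p)-G_2(\p)$ is continuous and affine. Let $\rho_\varepsilon$ be the image of $\rho$ under $z\mapsto\varepsilon z$, and put $g_{x,\varepsilon}(z)=(g(x+\varepsilon z)-g(x))/\varepsilon$. By affine invariance,
\[
\beta_g(\tau_x\rho_\varepsilon)=G_2(g_{x,\varepsilon}\rho)-G_2(\rho).
\]
If $x_n\to x$ and $\varepsilon_n\to0$, then $g_{x_n,\varepsilon_n}$ converges smoothly to the linear map $Dg(x)$, and the right side tends to $G_2(Dg(x)\rho)-G_2(\rho)=0$. So $\beta_g(\tau_x\rho_\varepsilon)\to0$ uniformly for $x$ in compact sets. By \eqref{eq:mix},
\[
\beta_g(\p)=\lim_{\varepsilon\to0}\beta_g(\p*\rho_\varepsilon)=\lim_{\varepsilon\to0}\int\beta_g(\tau_x\rho_\varepsilon)\,\p(dx)=0 .
\]

\emph{Step 4: the entropy.} By Step 3 and Lemma~\ref{lem:moser}, $G_2$ is constant. This proves \eqref{eq:G}, and $\kappa>0$ because $G$ is strictly convex.

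\emph{Step 5: the score.} Fix $\p\in\cP_0(\Omega)$. Since $G(\p)$ is finite, $s_\p=S(\p,\cdot)-\kappa\log p$ is locally integrable on $O=\{p>0\}$. For $\Q,\Q'\in\cP_0(O)$ and small $t$ of either sign, $\p_t=\p+t(\Q-\Q')$ is a distribution. Propriety gives $G(\p_t)\geq S(\p,\p_t)$, with equality at $t=0$. Comparing derivatives at $t=0$ yields
\[
\ell(\Q)-\ell(\Q')=E_\Q[s_\p]-E_{\Q'}[s_\p].
\]
Thus $\ell$ is given on $\cP_0(O)$ by integration against $s_\p+c_\p$, for a constant $c_\p$. These functions agree almost everywhere on overlaps. They define a locally integrable $a$ on $\Omega$ with $\ell(\Q)=E_\Q[a]$. Integrating $S(\p,\cdot)=\kappa\log p+a-c_\p$ with respect to $\p$ shows that $c_\p=0$.

This gives the required formula for $S(\p,\Q)$ whenever $\Q(O)=1$. If $\Q(O)<1$, then by \eqref{eq:G} the left side of
\[
t^{-1}\big(G((1-t)\p+t\Q)-G(\p)\big)\geq S(\p,\Q)-G(\p)
\]
tends to $-\infty$ as $t\downarrow0$. Hence $S(\p,\Q)=-\infty$, and the formula holds in this case too.
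\end{proof}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:ranking}]
Put $S'(\p,\Q)=S(g\p,g\Q)$. Let $\Sigma$ be the set of mixtures, with strictly positive weights, of finitely many distinct elements of $\cP_0(U)$, at least two in number. Both $S$ and $S'$ are finite on $\Sigma\times\Sigma$, because the entropies are finite and no expected score equals $+\infty$.

For $\p\neq\p'$ in $\Sigma$, the affine function $L_{\p\p'}=S(\p,\cdot)-S(\p',\cdot)$ changes sign on $\Sigma$. It has everywhere the same sign as the corresponding function $L'_{\p\p'}$ for $S'$. Hence $L'_{\p\p'}=c_{\p\p'}L_{\p\p'}$ with $c_{\p\p'}>0$.

For distinct $\p,\p',\p''$, the functions $L_{\p\p'}$ and $L_{\p'\p''}$ are linearly independent. Otherwise one of $S(\p,\cdot)$, $S(\p',\cdot)$, $S(\p'',\cdot)$ would be a convex combination of the other two, and evaluating at its own forecast would contradict strict propriety. The identity $L_{\p\p''}=L_{\p\p'}+L_{\p'\p''}$ and its analogue for $L'$ now give $c_{\p\p'}=c_{\p'\p''}=c_{\p\p''}$. So all these constants have a common value $c$.

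Therefore $S'(\p,\Q)-cS(\p,\Q)$ does not depend on $\p$, and $G(g\Q)-cG(\Q)$ is affine on $\Sigma$. By continuity it is affine on the closure of $\Sigma$. As $G$ is strictly convex, $c$ does not change when the finite set is enlarged, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We start with (i), and use Lemma~\ref{lem:closure} throughout. Let $A=g'(0)$. The symmetries $y\mapsto\lambda^{-n}g(\lambda^ny)$ converge smoothly to $y\mapsto Ay$ on $\{y\in\Omega:Ay\in\Omega\}$. So this map is a symmetry, and $h=g/A$ is a symmetry near $0$. Write
\[
h(y)=y+\alpha y^2+\beta y^3+O(y^4).
\]
Then $\alpha=g''(0)/(2A)\neq0$ and $\beta-\alpha^2=\{g\}(0)/6\neq0$.

The symmetries $h_n(y)=\lambda^{-n}h(\lambda^ny)$ satisfy $(h_n(y)-y)/\lambda^n\to\alpha y^2$ smoothly on $\Omega$. Hence $y^2\partial_y\in\g$. The map $y\mapsto y/(1+\alpha y)$ belongs to the flow of this field, so
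\[
\tilde h(y)=\frac{h(y)}{1+\alpha h(y)}=y+(\beta-\alpha^2)y^3+O(y^4)
\]
is a symmetry near $0$. The same magnification, now with $\varepsilon_n=\lambda^{2n}$, gives $y^3\partial_y\in\g$. Since
\[
[y^2\partial_y,y^k\partial_y]=(k-2)y^{k+1}\partial_y,
\]
we get $y^k\partial_y\in\g$ for all $k\geq2$. On a compact subset of $\Omega$, any smooth function divided by $y^2$ can be approximated by polynomials, together with any finite number of derivatives. So $\g$ contains all smooth vector fields, and Proposition~\ref{prop:all} applies.

In (ii), the Schwarzian derivative of the non-M\"obius symmetry $g$ is non-zero on some interval. There $g''$ cannot vanish identically, so at some point both are non-zero. After composing with translations, we may assume that this point and its image are $0$. The argument above, now on $\R$ and for either sign of $A$, gives $y^k\partial_y\in\g$ for $k\geq2$. By hypothesis $\partial_y$ and $y\partial_y$ belong to $\g$. So $\g$ contains all polynomial vector fields, and hence all smooth ones.
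\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $T_1,T_2,T_3$ be the maps $T_\theta$ of the three forecasts. Equal importance says that
\[
G(T_i\F)-G(T_1\F)=S(T_i\F_0,T_i\F)-S(T_1\F_0,T_1\F),
\]
and the right side is a finite affine function of $\F$. So $T_i\circ T_1^{-1}$ is a symmetry for the class $\cP_0^*$. For $i=2$ it is multiplication by $\sigma_2/\sigma_1<1$ on $\Omega$. For $i=3$ it is a map $g$ with $g(0)=0$ and
\[
g'(0)=\frac{\sigma_3}{\sigma_1},\qquad g''(0)=\frac{\sigma_3(\gamma'-\gamma)}{\sigma_1^2},\qquad\{g\}(0)=\frac{\gamma^2-\gamma'^2}{2\sigma_1^2}.
\]
The last value follows from $\{T_{(\sigma,\gamma)}\}=-\gamma^2/2$ and the chain rule for the Schwarzian derivative. The proof of Theorem~\ref{thm:line}(i) now shows that every element of $\Gamma$ is a symmetry on $\cP_0^*(\Omega)$, necessarily with factor one. Proposition~\ref{prop:all}, applied to the distributions with $\pi=1$, gives $G(\p)=E_\p[\kappa\log p+a]$ on $\cP_0(\Omega)$.

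For $k\in\Gamma$, the function $b(\F)=G(k\F)-G(\F)$ is affine. Let $\F=(1-\pi)\delta_0+\pi\p$. Choose $\p'\in\cP_0(\Omega)$ supported where $k$ is the identity, and put $\F'=(1-\pi)\delta_0+\pi\p'$. Then $b(\p')=b(\F')=0$ and
\[
\frac{\F+\pi\p'}{1+\pi}=\frac{\F'+\pi\p}{1+\pi},
\]
so $b(\F)=\pi b(\p)$. For fixed $\pi$, the difference $G(\F)-\pi G(\p)$ is thus a continuous $\Gamma$-invariant function of $\p$. By Lemma~\ref{lem:moser} it is a constant $\psi(\pi)$, which proves \eqref{eq:tailG}. Strict convexity of $G$ in $\pi$, for fixed $\p$, shows that $\psi$ is strictly convex.

Let $\pi<1$. Perturbing $p$ as in Step~5 of the proof of Proposition~\ref{prop:all} gives $S(\F,y)=\kappa\log p(y)+a(y)+s_1$ for $\p$-almost every $y$, with a constant $s_1$. Put $s_0=S(\F,0)$. Propriety against the truth $(1-\pi')\delta_0+\pi'\p$ reads
\[
(1-\pi')s_0+\pi's_1\leq\psi(\pi'),
\]
with equality at $\pi'=\pi$. So $s=s_1-s_0$ is a subgradient of $\psi$ at $\pi$, and \eqref{eq:tailS} follows.
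\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $V_k$ be the space of vector fields whose components are homogeneous polynomials of degree $k$, and put $\g_k=\g\cap V_k$. By hypothesis $\g_0=V_0$, and $\g_1\subseteq V_1=\mathfrak{gl}_d$ contains $\R I\oplus\mathfrak{so}_d$. The traceless symmetric matrices form an irreducible $\mathfrak{so}_d$-module. Hence $\g_1$ is either $\R I\oplus\mathfrak{so}_d$ or $\mathfrak{gl}_d$.

Let $g$ be a symmetry and $x_0$ a point of its domain. Put
\[
A=Dg(x_0),\qquad q(x)=\tfrac12A^{-1}D^2g(x_0)[x,x].
\]
The symmetries $g_\varepsilon(x)=(g(x_0+\varepsilon x)-g(x_0))/\varepsilon$ converge smoothly to $A$. So $A$ is a symmetry on $\R^d$, and $A\g_1A^{-1}=\g_1$. Further, $A^{-1}g_\varepsilon=\id+\varepsilon q+O(\varepsilon^2)$, so $q\in\g_2$ by Lemma~\ref{lem:closure}(iii).

Suppose that $\g_1=\R I\oplus\mathfrak{so}_d$. Conjugation by $A$ then preserves its traceless part $\mathfrak{so}_d$. This means that $A^TA$ commutes with $\mathfrak{so}_d$, and so it is a multiple of $I$. We are in case (i).

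Suppose instead that $\g_1=\mathfrak{gl}_d$, so that each $\g_k$ is a $\mathfrak{gl}_d$-submodule of $V_k$. For $k\geq1$, Pieri's formula \citep{FH91} shows that $V_k=N_k\oplus E_k$ is a sum of two non-isomorphic irreducible modules. Here $N_k$ consists of the fields with zero divergence, and $E_k$ of the polynomial multiples of $e=\sum_ix_i\partial_i$. There are three possibilities for $\g_2$.

If $\g_2\subseteq E_2$, then $D^2g(x_0)[x,x]$ is parallel to $Dg(x_0)x$ for all $x_0$ and $x$. The image of a line segment then has acceleration parallel to its velocity, and is a line segment. This is case (ii).

If $\g_2=N_2$, then $\dv q=0$. Since $\dv q(x)$ is the derivative of $\log|\det Dg|$ at $x_0$ in the direction $x$, this is case (iii).

Before treating the last possibility, note that $N_2\subseteq\g$ implies $N_k\subseteq\g$ for all $k\geq2$. This follows by induction and irreducibility, because
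\[
[x_1^2\partial_2,\,x_2^k\partial_1]=kx_1^2x_2^{k-1}\partial_1-2x_1x_2^k\partial_2
\]
is a non-zero element of $N_{k+1}$. If now $\g_2=V_2$, then $\g_{k+1}$ also contains $[x_1e,\,x_2^k\partial_1]$, whose divergence is $-(d+1)x_2^k\neq0$. Hence $\g_{k+1}=V_{k+1}$ for all $k\geq2$. So $\g$ contains all polynomial fields, and then all smooth fields. Proposition~\ref{prop:all} gives case (iv).

It remains to exclude the last two possibilities when $S$ is density-free. In both of them, $\g$ contains the field $r^2(x_1\partial_2-x_2\partial_1)\in N_3$, where $r^2=x_1^2+x_2^2$. Its flow $\phi_t$ rotates the first two coordinates by the angle $tr^2$. Conjugation by the dilation $x\mapsto2x$ turns $\phi_t$ into $\phi_{4t}$. The factor $c$ of $\phi_t$ therefore satisfies $c=c^4$, so $c=1$.

Choose $\p\in\cP_0(\R^d)$ and a rotated copy $\Q\neq\p$, the rotation being in the first two coordinates. The densities of $\phi_t\p$ and $\phi_t\Q$ are uniformly bounded and are supported in a fixed ball. The $j$th angular Fourier coefficient of each is multiplied by $e^{-ijtr^2}$. By the Riemann--Lebesgue lemma, both distributions converge weakly, as $t\to\infty$, to the rotational average of $\p$, which is in $\cP_0(\R^d)$. For a density-free score this gives $J(\p,\Q)=J(\phi_t\p,\phi_t\Q)\to0$, contradicting strict propriety.
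\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
For distributions in $\cP_0((0,\infty))$, consider the sum
\[
C=\Delta(\p,\p';\Q)+\Delta(\p',\p'';\Q)+\Delta(\p'',\p;\Q).
\]
Suppose that it always vanishes. Fix $\p_*$, and let $S(\p,y)$ be the expected advantage of an ensemble from $\p$ over one from $\p_*$ when the outcome is $y$. Then $S(\p,\Q)-S(\p',\Q)=\Delta(\p,\p';\Q)$. So $S$ is strictly proper and density-free, and both maps preserve its rankings. This contradicts Corollary~\ref{cor:two}.

Hence $C\neq0$ for some choice, and by antisymmetry we may assume that $C>0$. Take three locations with truth $\Q$. Let the forecasters issue $(\p,\p',\p'')$ at the first, $(\p',\p'',\p)$ at the second and $(\p'',\p,\p')$ at the third. The expected total advantage of each forecaster over the next one, in cyclic order, is then $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
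Part (i) holds because the scores depend only on the order of the members and the outcome.

For (ii), condition on the cut points. Define the polynomial $h$ by $h(0)=h'(0)=0$ and
\[
h''(x)=\frac{1-(1-x)^{n-1}}{x},\qquad\text{so that}\quad1\leq h''(x)\leq\frac1x\ \text{ on }(0,1].
\]
Let $N\sim\mathrm{Bin}(n,z)$. From $H(N)=\int_0^1(1-(1-s)^N)\,ds/s$ we get $E[H(N)]=\int_0^z(1-(1-x)^n)\,dx/x$. Also $\Pr(N>0)/n=\int_0^z(1-x)^{n-1}dx$. These two formulas give
\[
E\big[H(N)-\tfrac1n1\{N>0\}\big]=h'(z),\qquad\tfrac1n\Pr(N>0)=h(z)-zh'(z)+z .
\]
With $p_A=\p_k(A)$, the conditional expectation of $R_k(y)$ is therefore
\[
h'(p_{A_y})+\sum_A\big(h(p_A)-p_Ah'(p_A)\big)+1 .
\]
If $Y\sim\p_1$ and $q_A=\p_1(A)$, it follows that
\begin{equation}\label{eq:bregman}
E[R_1(Y)-R_k(Y)\mid\text{cut points}]=\sum_A\int_{p_A}^{q_A}(q_A-x)h''(x)\,dx .
\end{equation}
The bounds on $h''$ place this between $\frac12\sum_A(q_A-p_A)^2$ and $\sum_Aq_A\log(q_A/p_A)$. The latter is at most $KL(\p_1\|\p_k)$, by Jensen's inequality.

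We use the following observation twice. If a set $Z\subseteq\R$ meets every interval of positive $\M$-measure, then $(-\infty,x]$ differs by an $\M$-null set from the union of the half-lines $(-\infty,c]$ with $c\in Z$, $c\leq x$. Indeed, the difference is an interval that does not meet $Z$.

If the expectation of \eqref{eq:bregman} is zero, then almost surely $\p_1$ and $\p_k$ agree on all cells. Every forecaster supplies a cut point, so the set $Z$ on which their distribution functions agree has $\M(Z)=1$. By the observation, $\p_1=\p_k$. This proves (ii).

For (iii), take the cut points of each forecaster to be the first $r$ terms of an infinite independent sequence. By the Glivenko--Cantelli theorem, the set of all these points almost surely meets every interval of positive $\M$-measure. By the observation, the increasing partitions generate the Borel $\sigma$-field up to $\M$-null sets. Martingale convergence gives, almost surely,
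\[
f_k^r(y):=\frac{\p_k(A_y)}{\M(A_y)}\to f_k(y)\qquad\text{for $\M$-almost every }y .
\]
For any $L$, the cells with $n\M(A)\leq L$ have total $\M$-measure at most $(Kr+1)L/n$, which tends to zero. So $n\M(A_Y)\to\infty$ in probability when $Y\sim\M$. Both statements remain true for any distribution of $Y$ that is absolutely continuous with respect to $\M$.

The substitution $x=t\,\M(A)$ turns the right side of \eqref{eq:bregman} into
\[
\int\int_{f_k^r(y)}^{f_1^r(y)}\frac{f_1^r(y)-t}{t}\Big(1-\big(1-t\,\M(A_y)\big)^{n-1}\Big)\,dt\,\M(dy),
\]
where the inner integral is non-negative. Apply Fatou's lemma, along subsequences on which the above limits hold almost surely. The lower limit of the expectation is then at least
\[
\int\Big(f_1\log\frac{f_1}{f_k}-f_1+f_k\Big)\,d\M=KL(\p_1\|\p_k).
\]
Together with (ii), this proves the first claim in (iii).

For the second claim, $f_k(Y)>0$ almost surely, so $n\p_k(A_Y)=n\M(A_Y)f_k^r(Y)\to\infty$ in probability. Given $Y$ and the cut points, $N_k(A_Y)$ is binomial with this mean. Hence $N_k(A_Y)/(n\p_k(A_Y))\to1$ in probability. Since $H(N)-\log N$ tends to Euler's constant $C_E$,
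\[
H\big(N_k(A_Y)\big)-\log\big(n\M(A_Y)\big)\to C_E+\log f_k(Y)\qquad\text{in probability.}
\]
The second term in $R_k$ is at most $Kr/n$, which tends to zero. The same holds for forecaster $j$, and subtraction completes the proof.
\end{proof}

\end{document}
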